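\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\title{Optimal Coded Caching with Two Cache Sizes\\ under Uncoded Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coded caching with uncoded placement is completely understood when all users have the same cache size. When the sizes differ, the optimal delivery rate has been known for at most three users, and for very small or very large total memory. It has remained open even when there are only two different sizes.

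This paper settles the case of two cache sizes, for any number of users of each size, any pair of sizes, and a library with at least as many files as users. We first present a family of schemes indexed by strictly decreasing integer sequences, which we call staircases. We then derive lower bounds that hold for every uncoded placement and every delivery code, linear or not. They lead to a linear program like the one used by Attia and Tandon for data shuffling, but order the sub-files instead of the users. This difference is needed: we show that no average over orderings of the users reaches the optimal rate in general. We prove that the lower convex envelope of the staircase schemes meets the new bounds everywhere. For arbitrary cache sizes, we also obtain a closed-form lower bound, and show that it is the exact rate, for any number of users, when the sizes are close enough to a common value between two corner points of the equal-size trade-off.
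\end{abstract}

\section{Introduction}
\label{sec:intro}

In coded caching \cite{MAN}, a server fills the caches of $K$ users before their requests are known. It later serves all the requests with one broadcast, in which a coded symbol is useful to several users at once. For equal cache sizes and uncoded placement, the smallest possible broadcast rate was found in \cite{WTP,YMA}. However, the devices served by one server rarely have the same storage, and the simplest model of this has a class of users with small caches and a class with large caches.

Unequal caches make the problem harder in both directions. The sub-files that are added together in a coded symbol no longer have equal lengths, so the placement has to be tuned to the cache sizes. On the converse side, there is no symmetry among the users to suggest how the available bounds should be combined.

A related work is that of Attia and Tandon on data shuffling \cite{AT}, which builds on \cite{WTP}. Their converse reveals the storage of the workers one at a time along a permutation, and averages over permutations. This gives a bound that is linear in the sizes of the sub-batches stored by each set of workers, and a linear program (LP) in these sizes yields the supporting lines of the trade-off. Their scheme then matches the bound at some storage values, by aligning the symbols that one worker does not want so that they occupy few dimensions. We use an LP of the same kind for caching with unequal caches, a problem that \cite{AT} does not consider.

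\medskip
\noindent\textbf{\underline{Related Works on Unequal Caches and Connections to Index Coding}}:
Schemes for unequal caches were given in \cite{WLTL,AYG,YG,DY}, and the two-user problem was studied in \cite{Cao}. The closest work to ours is by Ibrahim, Zewail and Yener \cite{IZY}. They write the design of an uncoded placement with XOR delivery as an LP of size exponential in $K$. They also give a converse that averages, with optimized weights, the bounds obtained from orderings of the users. They prove optimality for $K=3$, and for any $K$ when the total cache size is at most one library or at least $K-1$ libraries. To our knowledge, these are the only previously solved regimes with general unequal sizes. Our schemes belong to the class considered in \cite{IZY}; what is new is their explicit form and the proof that nothing does better. Coding across files in the placement can lower the rate further \cite{IZY2}, and is outside our scope.

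Once the placement and the demands are fixed, delivery is an index coding problem, and an ordering of the users gives its acyclic bound. It is known that submodularity can improve on the acyclic bound \cite{BKL}. We use submodularity through the greedy vectors of Edmonds \cite{Edmonds}. The bound \eqref{eq:general} below has the same quadratic form as the bound met by layered codes in exact-repair storage, which was proved for linear codes in \cite{SPK} and for all codes in \cite{Tian}. That form suggested \eqref{eq:general}, but we do not use those results.

\subsection{Main Contributions of this Paper}

\noindent$\bullet$\hspace{5pt} We give explicit \textit{staircase schemes} for two cache sizes. Each file is cut into layers, and the coded symbols for the large-cache users in one layer are aligned with those for the small-cache users in the previous layer.

\noindent$\bullet$\hspace{5pt} We derive two new lower bounds, one for arbitrary cache sizes and one for two sizes. They can exceed every average of acyclic bounds by an amount linear in $K$.

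\noindent$\bullet$\hspace{5pt} We solve the resulting LP, and show that the staircase schemes are optimal for all numbers of users and all pairs of cache sizes. This is the main result.

\noindent$\bullet$\hspace{5pt} For any $K$, we find the exact rate on an open set of cache profiles around the equal-size profiles. Here all $K$ sizes may be different.

\section{System Model}
\label{sec:system}

A server holds $N$ files $D_1,\ldots,D_N$, each made of $F$ independent uniform bits. It is connected to $K\le N$ users by an error-free shared link. User $k$ can store a fraction $m_k\in[0,1]$ of the library.

In the \textit{two-size system}, the users are divided into the classes $\A=[1:a]$ and $\B=[a+1:K]$, where $a\ge1$ and $b=K-a\ge1$. Users in $\A$ have $m_k=m_A$ and users in $\B$ have $m_k=m_B$, with $m_A\le m_B$.

\subsection{Placement Phase}
The placement is uncoded, so the cache $Z_k$ is a set of at most $m_kNF$ bits of the library. For $\Sc\subseteq[1:K]$, let $D_{n,\Sc}$ be the bits of $D_n$ that are stored by exactly the users in $\Sc$, and let $x_\Sc=\frac{1}{NF}\sum_n|D_{n,\Sc}|$. The library size and the cache sizes give the constraints
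\begin{align}
\sum_{\Sc}x_\Sc=1,\qquad \sum_{\Sc\ni k}x_\Sc\le m_k\quad\forall k\in[1:K].
\label{eq:constraints}
\end{align}

\subsection{Delivery Phase}
User $k$ requests the file $D_{d_k}$. The server broadcasts a message $X$ of at most $RF$ bits, which is an arbitrary function of the library and of $d=(d_1,\ldots,d_K)$. For every $d$ we require
\begin{align}
H(D_{d_k}\mid X,Z_k)=0\quad\forall k\in[1:K].
\label{eq:decode}
\end{align}

\begin{definition}[Optimal rate]
$R^*$ is the limit inferior, as $F\to\infty$, of the smallest $R$ for which such a placement and delivery exist.
\end{definition}

\begin{claim}
\label{cl:convex}
$R^*$ is a convex and non-increasing function of $(m_1,\ldots,m_K)$.
\end{claim}
\begin{proof}
Cut every file in the same proportions and run a different scheme on each part. The memories and the rates then combine in those proportions. Extra memory can be left unused.
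\end{proof}

\subsection{Notation}
We write $[n_1:n_2]=\{n_1,\ldots,n_2\}$ and $u^+=\max\{u,0\}$. The function $T$ equals $n(n+1)/2$ at every integer $n$, and is linear between consecutive integers. It is non-negative on $\mathbb{R}$, strictly increasing on $[0,\infty)$, and satisfies
\begin{align}
T(\tau)-T(\tau-1)=\tau\qquad\forall\tau\in\mathbb{R}.
\label{eq:Tdiff}
\end{align}
For $t\in[0:K]$, $\mathsf{MAN}(t)$ is the scheme of \cite{MAN}, which has $m_k=t/K$ for all $k$ and $R=\frac{K-t}{t+1}$. In the two-size system we put $c_j=\frac{b-j}{j+1}$ for $j\in[0:b]$.

\section{Main Results and Discussions}
\label{sec:results}

We begin with the schemes. A \textit{staircase} $\Pi$ consists of integers
\begin{align*}
0\le I\le L\le a,\qquad b\ge j_I>j_{I+1}>\cdots>j_L\ge0,\qquad\text{with } I=0 \text{ or } j_I=b.
\end{align*}
Its \textit{weights} are the unique positive numbers $\xi_I,\ldots,\xi_L$ that sum to one and satisfy
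\begin{align}
\xi_i\,\frac{a-i}{i+1}=\xi_{i+1}\,c_{j_{i+1}},\qquad I\le i<L.
\label{eq:balance}
\end{align}

\begin{theorem}
\label{thm1}
In the two-size system, every staircase $\Pi$ gives an achievable triple
\begin{align}
m_A^\Pi=\frac1a\sum_{i=I}^L i\,\xi_i,\qquad
m_B^\Pi=\frac1b\sum_{i=I}^L j_i\,\xi_i,\qquad
R^\Pi=\xi_Ic_{j_I}+\sum_{i=I}^L\xi_i\,\frac{a-i}{i+1}.
\label{eq:triple}
\end{align}
Hence $R^*\le R^{\mathrm{upper}}$, where $R^{\mathrm{upper}}(m_A,m_B)$ is the smallest rate of a convex combination of these triples whose memories are at most $m_A$ and $m_B$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Layer $i$ holds a fraction $\xi_i$ of every file, and each of its bits is stored by $i$ users of $\A$ and $j_i$ users of $\B$. The staircase with $j_i=t-i$ for $(t-b)^+\le i\le\min\{a,t\}$ has $\xi_i=\binom ai\binom b{t-i}/\binom Kt$, and its triple is that of $\mathsf{MAN}(t)$.

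\begin{example}\normalfont
\label{ex1}
Let $\A=\{1,2\}$ and $\B=\{3,4\}$, and let user $k$ request $D_k$.

\smallskip
\noindent$\bullet$\hspace{5pt}\textbf{Staircase $(j_0,j_1)=(2,1)$.} Here $\xi=(1/5,4/5)$.

\noindent\underline{Placement:} Each file is cut into five equal sub-files, stored by the sets $34$, $13$, $14$, $23$ and $24$. Thus $(m_A,m_B)=(2/5,3/5)$.

\noindent\underline{Delivery:} The server sends
\begin{align*}
D_{1,34}\oplus(D_{3,14}\oplus D_{4,13}),\quad D_{2,34}\oplus(D_{3,24}\oplus D_{4,23}),\quad
D_{1,23}\oplus D_{2,13},\quad D_{1,24}\oplus D_{2,14}.
\end{align*}
In the first symbol, user $1$ knows the bracket, and users $3$ and $4$ know the other term. The second symbol is similar. The rate is $4/5$.

\smallskip
\noindent$\bullet$\hspace{5pt}\textbf{Staircase $(j_0,j_1)=(2,0)$.} Here $\xi=(1/2,1/2)$.

\noindent\underline{Placement:} Half of each file is stored by users $3$ and $4$, a quarter by user $1$ and a quarter by user $2$. Thus $(m_A,m_B)=(1/4,1/2)$.

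\noindent\underline{Delivery:} For $k=1,2$, the two halves of $D_{k,34}$ are added to $D_{3,k}$ and $D_{4,k}$, respectively. The server sends these four sums and $D_{1,2}\oplus D_{2,1}$. The rate is $5/4$.
\end{example}

Our second result gives the lower bounds.

\begin{theorem}
\label{thm2}
(i) For arbitrary cache sizes, any numbering of the users, and all integers $1\le t\le K'\le K$,
\begin{align}
\frac{t(t+1)}{2}\,R^*+\sum_{k=1}^{K'}(K'-k+1)\,m_k\ \ge\ \frac{t(2K'-t+1)}{2}.
\label{eq:general}
\end{align}
(ii) In the two-size system, let $y_0\ge\cdots\ge y_{a-1}\ge y_a=0$ and $w_0\ge\cdots\ge w_a\ge0$ satisfy $w_i+i\,y_{i-1}\le w_0$ for all $i\in[1:a]$. Then for all $\lambda_A,\lambda_B\ge0$,
\begin{align}
w_0R^*+\lambda_A\,a\,m_A+\lambda_B\,b\,m_B\ \ge\ \min_{i\in[0:a],\ j\in[0:b]}\big[(a-i)y_i+c_jw_i+\lambda_Ai+\lambda_Bj\big].
\label{eq:twoclass}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For $t=1$, \eqref{eq:general} follows from the acyclic bound. For $K=3$, it includes all the inequalities that describe the trade-off found in \cite{IZY}.

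\begin{remark}[Basic idea for the converse]\normalfont
Order the requested sub-files, and use the chain rule to assign to each of them a share of the entropy of $X$. A share can help only the user who wants that sub-file and the users who store it. To bound the needs of $\A$, we order the sub-files by the number $i$ of users of $\A$ involved, and charge $y_{i-1}$ to each of these users. This leaves a weight $w_i$ unspent. We then reorder the sub-files and divide $w_i$ among the users of $\B$ involved. Submodularity lets us compare the shares in the two orders.
\end{remark}

\begin{example}\normalfont
\label{ex2}
Let $a=b=2$. Take $(y_0,y_1)=(2,3/2)$, $(w_0,w_1,w_2)=(3,1,0)$, $\lambda_A=7/2$ and $\lambda_B=3/2$. The bracket in \eqref{eq:twoclass} takes the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $j=0$ & $j=1$ & $j=2$\\ \hline
$i=0$ & $10$ & $7$ & $7$\\
$i=1$ & $7$ & $7$ & $8$\\
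$i=2$ & $7$ & $17/2$ & $10$\\ \hline
\end{tabular}
\end{center}
Hence $3R^*+7m_A+3m_B\ge7$. Both schemes of Example~\ref{ex1} meet this bound with equality.
\end{example}

The next theorem states that this always happens.

\begin{theorem}
\label{thm3}
For all $a,b\ge1$, all $N\ge a+b$ and all $0\le m_A\le m_B\le1$, the optimal rate of the two-size system under uncoded placement is
\begin{align*}
R^*=R^{\mathrm{upper}}(m_A,m_B).
\end{align*}
\end{theorem}

The proof is in Appendix~\ref{app:opt}. It is constructive. Given prices for the two kinds of memory, a recursion with one real parameter produces both an optimal staircase and the numbers $y_i,w_i$ that certify it.

\begin{example}\normalfont
For $a=b=2$ there are eleven staircases. Five of them give the points $\mathsf{MAN}(t)$. The other six give the triples $(m_A,m_B,R)$
\begin{align*}
\left(0,\tfrac12,\tfrac52\right),\quad(0,1,2),\quad\left(\tfrac14,\tfrac12,\tfrac54\right),\quad\left(\tfrac25,\tfrac35,\tfrac45\right),\quad\left(\tfrac12,1,\tfrac12\right),\quad\left(\tfrac35,\tfrac45,\tfrac25\right).
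\end{align*}
Their lower convex envelope is
\begin{align*}
R^*=\max\Big\{&4-7m_A-3m_B,\ \ 3-5m_A-m_B,\ \ 2-3m_A,\ \ 1-m_A,\\
&\frac{7-7m_A-3m_B}{3},\ \ \frac{5-5m_A-m_B}{3},\ \ \frac{9-7m_A-3m_B}{6}\Big\}.
\end{align*}
\end{example}

By combining staircases for different splits of the users, we also get an exact result when there are more than two sizes.

\begin{theorem}
\label{thm4}
Let $t\in[1:K-1]$ and $\frac{t-1}{K}<\mu<\frac tK$. There is a $\delta>0$ such that, for all cache sizes $m_1\le\cdots\le m_K$ in $(\mu-\delta,\mu+\delta)$,
\begin{align*}
R^*=\frac{2K-t+1}{t+1}-\frac{2}{t(t+1)}\sum_{k=1}^K(K-k+1)\,m_k.
\end{align*}
\end{theorem}

The proof is in Appendix~\ref{app:near}. Near equal sizes, then, the value of extra memory falls linearly with the rank of the user, and is $K$ times larger at the smallest cache than at the largest.

\begin{remark}[Orderings of the users are not enough]\normalfont
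\label{re:gap}
The acyclic bound for a permutation $\sigma$ of the users is
\begin{align}
R\ \ge\ \sum_{k=1}^K\ \sum_{\Sc:\ \Sc\cap\{\sigma_1,\ldots,\sigma_k\}=\emptyset}x_\Sc.
\label{eq:acyclic}
\end{align}
Let $a=b=n$, $m_A=\frac{2}{3n}$ and $m_B=\frac{4}{3n}$. Then \eqref{eq:general} with $t=2$ and $K'=K$ gives $R^*\ge\frac79n-\frac23$. In Appendix~\ref{app:gap} we show that every bound obtained from \eqref{eq:constraints} and a weighted average of the inequalities \eqref{eq:acyclic} is at most $(\frac79-\frac1{600})n+O(1)$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We determined the optimal worst-case rate of coded caching with uncoded placement, two cache sizes and $N\ge K$. The optimal schemes are indexed by staircases, and the matching converse combines an LP with orderings of sub-files rather than of users. The same tools give the exact rate for arbitrary cache sizes that are close to each other. We have not solved the problem for three or more sizes outside this region, where we only have the bound \eqref{eq:general}. The case $N<K$ and coded placement also remain open.

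\begin{appendices}

\section{Upper Bound on $R^*$ (Proof of Theorem~\ref{thm1})}
\label{app:upper}

Fix a staircase, and let $F$ be divisible enough for all the cuts below.

\subsection{Placement}
For each $i\in[I:L]$, layer $i$ takes $\xi_iF$ bits of every file. It is cut into equal sub-files $D_{n,\I\cup\J}$, one for each $\I\subseteq\A$ and $\J\subseteq\B$ with $|\I|=i$ and $|\J|=j_i$. Such a sub-file is stored by the users in $\I\cup\J$. This gives the memories in \eqref{eq:triple}.

\subsection{Delivery}
In layer $i$ we form the symbols of \cite{MAN} separately for each class:
\begin{align*}
X^A_{\I',\J}&=\bigoplus_{k\in\I'}D_{d_k,(\I'\setminus k)\cup\J}, && |\I'|=i+1,\ |\J|=j_i,\\
X^B_{\I,\J'}&=\bigoplus_{k\in\J'}D_{d_k,\I\cup(\J'\setminus k)}, && |\I|=i,\ |\J'|=j_i+1.
\end{align*}
A user $k\in\A$ recovers its file from its cache and the symbols $X^A_{\I',\J}$ with $k\in\I'$. A user $k\in\B$ does the same from the symbols $X^B_{\I,\J'}$ with $k\in\J'$. Moreover, the users in $\J$ can compute $X^A_{\I',\J}$ from their caches, and the users in $\I$ can compute $X^B_{\I,\J'}$. The $A$-symbols of layer $i$ have total length $\xi_i\frac{a-i}{i+1}F$, and its $B$-symbols have total length $\xi_ic_{j_i}F$.

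For $I\le i<L$, we align the $A$-symbols of layer $i$ with the $B$-symbols of layer $i+1$. Since $j_{i+1}+1\le j_i$, there are triples $(\I',\J',\J)$ with
\begin{align*}
|\I'|=i+1,\qquad \J'\subseteq\J,\qquad|\J'|=j_{i+1}+1,\qquad|\J|=j_i.
\end{align*}
Cut each $X^A_{\I',\J}$ into equal parts indexed by the subsets $\J'$ of $\J$. Cut each $X^B_{\I',\J'}$ into equal parts indexed by the supersets $\J$ of $\J'$. Each triple now labels one $A$-part and one $B$-part, and by \eqref{eq:balance} these have the same length. The server sends their XOR. The users in $\I'$ know the $B$-part and obtain the $A$-part. The users in $\J'$ belong to $\J$, so they know the $A$-part and obtain the $B$-part.

The $B$-symbols of layer $I$ and the $A$-symbols of layer $L$ are sent unchanged. The total rate is $R^\Pi$, and Claim~\ref{cl:convex} completes the proof.

\section{Lower Bounds on $R^*$ (Proof of Theorem~\ref{thm2})}
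\label{app:lower}

Fix a scheme of rate $R$ and a demand $d$ with distinct entries. A \textit{piece} is a pair $e=(k,\Sc)$ with $k\notin\Sc$. It stands for the bits $D_e=D_{d_k,\Sc}$, has length $\ell_e=|D_e|/F$, and \textit{involves} the users $\U(e)=\Sc\cup\{k\}$. Let $\E$ be the set of pieces, and let $Y$ be the bits of the library that lie in no piece. For $\Pc\subseteq\E$, define
\begin{align*}
h(\Pc)=\frac1F\,H\big(X\mid Y,D_{\E\setminus\Pc}\big),\qquad \Pc^{-k}=\{e\in\Pc:\ k\notin\U(e)\}.
\end{align*}
When $d$ is uniform over the demands with distinct entries, $d_k$ is uniform on $[1:N]$, so
\begin{align}
\text{the average of }\ell_{(k,\Sc)}\text{ is }x_\Sc.
\label{eq:average}
\end{align}

\begin{lemma}
\label{lem:h}
The function $h$ is non-decreasing and submodular, with $h(\emptyset)=0$ and $h(\E)\le R$. For every $\Pc\subseteq\E$ and every user $k$,
\begin{align}
h(\Pc)-h(\Pc^{-k})\ \ge\sum_{\Sc:\,(k,\Sc)\in\Pc}\ell_{(k,\Sc)}.
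\label{eq:dec}
\end{align}
\end{lemma}
\begin{proof}
The two boundary values hold because $X$ is a function of the library and has at most $RF$ bits. For $e\notin\Pc$, independence of the pieces gives
\begin{align*}
F\,[h(\Pc\cup\{e\})-h(\Pc)]=H(D_e)-H\big(D_e\mid X,Y,D_{\E\setminus(\Pc\cup\{e\})}\big).
\end{align*}
This is non-negative, and it does not increase when $\Pc$ grows. Hence $h$ is non-decreasing and submodular.

Let $\Pc'$ be obtained from $\Pc$ by deleting the pieces that user $k$ stores. Then $\Pc'\setminus\Pc^{-k}$ consists of the pieces $(k,\Sc)\in\Pc$, and
\begin{align*}
F\,[h(\Pc)-h(\Pc^{-k})]\ \ge\ F\,[h(\Pc')-h(\Pc^{-k})]=I\big(X;D_{\Pc'\setminus\Pc^{-k}}\mid Y,D_{\E\setminus\Pc'}\big).
\end{align*}
The conditioning contains $Z_k$ and is independent of $D_{\Pc'\setminus\Pc^{-k}}$. By \eqref{eq:decode}, the last term equals $H(D_{\Pc'\setminus\Pc^{-k}})$.
\end{proof}

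If a vanishing error probability is allowed, Fano's inequality subtracts $o(1)$ from the right side of \eqref{eq:dec}, and all our results are unchanged.

\subsection{Arbitrary Cache Sizes}
We may discard the users beyond $K'$, so let $K'=K$. For $k\in[0:K]$ and $u\ge-1$, put
\begin{align*}
\Pc_{k,u}=\{e\in\E:\ |\U(e)\cap[1:k]|\le u\}.
\end{align*}
Thus $\Pc_{k,-1}=\emptyset$, and $\Pc_{0,u}=\E$ for $u\ge0$. For $k\ge1$ and $u\ge0$, the sets $\Pc_{k-1,u-1}$ and $\Pc_{k-1,u}^{-k}$ have union $\Pc_{k,u}$ and intersection $\Pc_{k-1,u-1}^{-k}$. By submodularity,
\begin{align*}
h(\Pc_{k,u})\le h(\Pc_{k-1,u-1})+h\big(\Pc_{k-1,u}^{-k}\big)-h\big(\Pc_{k-1,u-1}^{-k}\big).
\end{align*}
Summing over $u\in[0:r-1]$, we obtain
\begin{align*}
\sum_{u=0}^{r-1}h(\Pc_{k,u})
&\overset{(a)}{\le}\sum_{u=0}^{r-2}h(\Pc_{k-1,u})+h\big(\Pc_{k-1,r-1}^{-k}\big)\\
&\overset{(b)}{\le}\sum_{u=0}^{r-1}h(\Pc_{k-1,u})-\sum_{\Sc\not\ni k:\ |\Sc\cap[1:k-1]|<r}\ell_{(k,\Sc)},
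\end{align*}
where $(a)$ holds because the last two terms telescope, and $(b)$ follows from \eqref{eq:dec}. We add these inequalities over $k\in[1:K]$, use $h\ge0$ and $h(\E)\le R$, and average over $d$ by \eqref{eq:average}. This gives
\begin{align*}
rR\ \ge\ \sum_\Sc x_\Sc\,\big|\{k\notin\Sc:\ |\Sc\cap[1:k-1]|<r\}\big|.
\end{align*}
Summing over $r\in[1:t]$, and using $u^+\ge u$, we get
\begin{align}
\frac{t(t+1)}2R\ \ge\ \sum_\Sc x_\Sc\sum_{k\notin\Sc}\big(t-|\Sc\cap[1:k-1]|\big).
\label{eq:sumr}
\end{align}
Let $|\Sc|=n$. The number of pairs $l<k$ with $l\in\Sc$ and $k\notin\Sc$ is $\sum_{l\in\Sc}(K-l)-\binom n2$. Therefore
\begin{align*}
\sum_{k\notin\Sc}\big(t-|\Sc\cap[1:k-1]|\big)+\sum_{l\in\Sc}(K-l+1)
&=t(K-n)+n+\binom n2\\
&=\frac{t(2K-t+1)}{2}+\frac{(n-t)(n-t+1)}{2}.
\end{align*}
The last term is non-negative, since $n-t$ is an integer. Together with \eqref{eq:constraints} and \eqref{eq:sumr}, this proves \eqref{eq:general}.

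\subsection{Two Cache Sizes}
Given an ordering $e_1,e_2,\ldots$ of $\E$, define the \textit{shares}
\begin{align*}
z_{e_n}=h(\{e_1,\ldots,e_n\})-h(\{e_1,\ldots,e_{n-1}\})\ge0,
\end{align*}
and write $z(\Pc)=\sum_{e\in\Pc}z_e$. Submodularity gives $z(\Pc)\le h(\Pc)$ for every $\Pc$, with equality when $\Pc$ is an initial segment of the ordering \cite{Edmonds}.

\begin{lemma}
\label{lem:share}
Let $\phi:\E\to[0,\infty)$ be non-increasing along the ordering. Then for every user $k$,
\begin{align*}
\sum_{e:\ k\in\U(e)}\phi(e)\,z_e\ \ge\ \sum_{\Sc\not\ni k}\phi(k,\Sc)\,\ell_{(k,\Sc)}.
\end{align*}
\end{lemma}
\begin{proof}
For $\theta>0$, the set $\Pc=\{e:\phi(e)\ge\theta\}$ is an initial segment. Hence
\begin{align*}
z(\Pc\setminus\Pc^{-k})=h(\Pc)-z(\Pc^{-k})\ge h(\Pc)-h(\Pc^{-k}).
\end{align*}
Apply \eqref{eq:dec} and integrate over $\theta$.
\end{proof}

Put $i(e)=|\U(e)\cap\A|$ and $j(e)=|\U(e)\cap\B|$, and set $y_{-1}=y_0$. We use two orderings.

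\noindent$\bullet$\hspace{5pt}\textbf{First ordering.} Sort the pieces by increasing $i(e)$, and let $z$ be the shares. Lemma~\ref{lem:share} applies to $\phi(e)=y_{i(e)-1}$. Summing it over $k\in\A$ gives
\begin{align}
\sum_e i(e)\,y_{i(e)-1}\,z_e\ \ge\ \sum_{k\in\A}\sum_{\Sc\not\ni k}y_{|\Sc\cap\A|}\,\ell_{(k,\Sc)}.
\label{eq:first}
\end{align}

\noindent$\bullet$\hspace{5pt}\textbf{Second ordering.} Sort the pieces by decreasing $\phi(e)=w_{i(e)}/\max\{1,j(e)\}$, and let $z'$ be the shares. Summing Lemma~\ref{lem:share} over $k\in\B$ gives
\begin{align}
\sum_e w_{i(e)}\,z'_e\ \ge\ \sum_e j(e)\phi(e)\,z'_e\ \ge\ \sum_{k\in\B}\sum_{\Sc\not\ni k}\frac{w_{|\Sc\cap\A|}}{|\Sc\cap\B|+1}\,\ell_{(k,\Sc)}.
\label{eq:second}
\end{align}

Since $w_i$ is non-increasing, every set $\Pc=\{e:w_{i(e)}\ge\theta\}$ is an initial segment of the first ordering. So $z'(\Pc)\le h(\Pc)=z(\Pc)$, and integrating over $\theta>0$ gives
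\begin{align}
\sum_ew_{i(e)}z'_e\le\sum_ew_{i(e)}z_e.
\label{eq:compare}
\end{align}
We now add \eqref{eq:first} and \eqref{eq:second}. By \eqref{eq:compare} and $w_i+iy_{i-1}\le w_0$, the left sides add up to at most $w_0z(\E)\le w_0R$. Averaging over $d$, we obtain
\begin{align*}
w_0R\ \ge\ \sum_\Sc x_\Sc\Big[(a-|\Sc\cap\A|)\,y_{|\Sc\cap\A|}+c_{|\Sc\cap\B|}\,w_{|\Sc\cap\A|}\Big].
\end{align*}
Finally, \eqref{eq:constraints} gives $\sum_\Sc x_\Sc|\Sc\cap\A|\le am_A$ and $\sum_\Sc x_\Sc|\Sc\cap\B|\le bm_B$. Adding these with weights $\lambda_A$ and $\lambda_B$ proves \eqref{eq:twoclass}.

\section{Optimality of Staircases (Proof of Theorem~\ref{thm3})}
\label{app:opt}

By LP duality,
\begin{align*}
R^{\mathrm{upper}}=\max_{\alpha,\beta\ge0}\ \min_\Pi\big[R^\Pi+\alpha(m_A^\Pi-m_A)+\beta(m_B^\Pi-m_B)\big].
\end{align*}
It is therefore enough to show that $R^*+\alpha m_A+\beta m_B\ge\min_\Pi[R^\Pi+\alpha m_A^\Pi+\beta m_B^\Pi]$ for all $\alpha,\beta\ge0$. By continuity we may assume $\beta>0$. After rescaling, our task is the following. For $w_0>0$ and $\lambda\ge0$, define the \textit{cost}
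\begin{align*}
J(m_A,m_B,R)=w_0R+\lambda\,a\,m_A+\frac{b+1}{2}\,b\,m_B,
\end{align*}
and let $J(\Pi)$ be the cost of the triple \eqref{eq:triple}. We must find a staircase $\Pi$ with
\begin{align}
J(m_A,m_B,R^*)\ge J(\Pi).
\label{eq:goal}
\end{align}
The argument depends on how $\lambda$ compares with
\begin{align*}
\lambda^*=\frac{a+2b+1}{2}.
\end{align*}
This value is chosen so that $\sum_{k=1}^K(K-k+1)m_k=\lambda^*am_A+T(b)m_B$ in the two-size system. In particular, $\lambda^*a+T(b)=T(K)$.

\subsection{The Case $\lambda\le\lambda^*$}
Let $\kappa=(\lambda a+T(b))/T(K)\in(0,1]$. Since $m_A\le m_B$,
\begin{align*}
\lambda am_A+T(b)m_B\ \ge\ \kappa\big[\lambda^*am_A+T(b)m_B\big],
\end{align*}
with equality when $m_A=m_B$. Hence
\begin{align}
J(m_A,m_B,R^*)\ \ge\ \kappa\Big[\frac{w_0}{\kappa}R^*+\sum_{k=1}^K(K-k+1)m_k\Big].
\label{eq:flat}
\end{align}
Consider \eqref{eq:general} with $K'=K$, and note that it also holds trivially for $t=0$. For $t\in[0:K-1]$, direct substitution shows that $\mathsf{MAN}(t)$ meets the inequalities with indices $t$ and $t+1$ with equality. If $T(t)\le w_0/\kappa\le T(t+1)$, a convex combination of these two inequalities shows that the bracket in \eqref{eq:flat} is at least its value at $\mathsf{MAN}(t)$. If $w_0/\kappa\ge T(K)$, the inequality with index $K$ and $R^*\ge0$ give the same conclusion for $\mathsf{MAN}(K)$. These schemes have equal memories and are staircases, so \eqref{eq:goal} holds.

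\subsection{Three Identities}
For $w\ge0$, let
\begin{align*}
V(w)=\min_{j\in[0:b]}V_j(w),\qquad V_j(w)=c_jw+\frac{j(b+1)}{2}.
\end{align*}
The function $V$ is concave and non-decreasing, and $V(0)=0$. We have $V_j(w)\le V_{j-1}(w)$ exactly when $w\ge T(j)$. So for $w=T(\tau)$ with $\tau\ge0$, the minimum is attained at $j=\min\{\lfloor\tau\rfloor,b\}$. In particular, $V(w)=T(b)$ for $w\ge T(b)$.

\noindent$\bullet$\hspace{5pt} Substituting $T(\tau)=T(j)+(j+1)(\tau-j)$ gives the first identity:
\begin{align}
V_j(T(\tau))=(b+1)\tau-T(\tau),\qquad j\le\tau\le j+1.
\label{eq:Vj}
\end{align}
Consequently,
\begin{align}
V(T(\tau^+))\ge(b+1)\tau-T(\tau)\ \text{ for }\tau\le b+1,\qquad\text{with equality if }\tau\ge0.
\label{eq:V}
\end{align}

\noindent$\bullet$\hspace{5pt} For real $s$ and $l\in[0:a]$, define
\begin{align*}
\Gamma_l(s)=\frac{a-l}{l+1}\big[w_0-T(s-l-1)\big]+(b+1)(s-l)-T(s-l)+\lambda l.
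\end{align*}
By \eqref{eq:Tdiff}, $T(s)-T(s-n)=ns-n(n-1)/2$ for every integer $n\ge0$. Using this with $n=l$ and $n=l+1$ gives the second identity:
\begin{align}
\Gamma_l(s)=\frac{a-l}{l+1}\big[w_0-T(s)\big]+(K+1)s-T(s)+l(\lambda-\lambda^*).
\label{eq:Gamma}
\end{align}

\noindent$\bullet$\hspace{5pt} The third identity gives the cost of a staircase.

\begin{lemma}
\label{lem:cost}
Let $\Pi$ be a staircase. Let $w_I,\ldots,w_{L+1}$ be real numbers, where $w_0$ is the weight in $J$ if $I=0$, and $w_{L+1}=0$ if $L<a$. Then
\begin{align*}
J(\Pi)=\sum_{i=I}^L\xi_i\Big[\frac{a-i}{i+1}(w_0-w_{i+1})+V_{j_i}(w_i)+\lambda i\Big].
\end{align*}
\end{lemma}
\begin{proof}
The terms $\lambda i$ and $j_i(b+1)/2$ add up to the memory part of $J(\Pi)$. For $I\le i<L$, the two terms that contain $w_{i+1}$ cancel by \eqref{eq:balance}. The term that contains $w_{L+1}$ vanishes, because $w_{L+1}=0$ or $L=a$. Also $c_{j_I}w_I=c_{j_I}w_0$, because $I=0$ or $c_{j_I}=0$. What remains is $w_0R^\Pi$.
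\end{proof}

\subsection{The Case $\lambda>\lambda^*$}
For a real number $C$, consider the recursion
\begin{align}
y_i=\frac{C-\lambda i-V(w_i)}{a-i},\qquad w_{i+1}=w_0-(i+1)y_i,\qquad i\in[0:a-1].
\label{eq:rec}
\end{align}
Call $C$ \textit{admissible} if $w_1,\ldots,w_a\ge0$ and $V(w_a)+\lambda a\ge C$. The value $C=0$ is admissible. The admissible values form a closed set that is bounded above by $T(b)+\lambda a$. From now on, $C$ is the largest admissible value. By continuity,
\begin{align}
w_i=0\text{ for some }i\in[1:a],\qquad\text{or}\qquad V(w_a)+\lambda a=C.
\label{eq:stop}
\end{align}
Let $L$ be the smallest index with $w_{L+1}=0$, and let $L=a$ if there is none. Then $w_0,\ldots,w_L>0$ and
\begin{align}
\frac{a-i}{i+1}(w_0-w_{i+1})+V(w_i)+\lambda i=C,\qquad i\in[0:L],
\label{eq:equal}
\end{align}
where the first term is read as zero for $i=a$. Write $w_i=T(\tau_i)$ with $\tau_i\ge0$.

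\medskip
\noindent\underline{Step 1: $y_0\ge y_1\ge\cdots\ge y_{a-1}$.}
Put $f_i=y_i-y_{i+1}$ and $q_i=\lambda-y_i-V(w_i)+V(w_{i+1})$. From \eqref{eq:rec} and admissibility,
\begin{align*}
q_i=(a-i-1)f_i\ \ \text{for } i\le a-2,\qquad q_{a-1}\ge0.
\end{align*}
Also $w_i-2w_{i+1}+w_{i+2}=(i+2)f_i-if_{i-1}$ for $i\le a-2$, where the last term is absent for $i=0$.

Call $i\le a-2$ \textit{bad} if $f_i<0$, and either $i=0$ or $f_i<f_{i-1}$. If the claim fails, the first index with $f_i<0$ is bad. For a bad $i$ we have $w_{i+2}<2w_{i+1}-w_i$. As $V$ is non-decreasing and concave, this gives $V(w_i)+V(w_{i+2})\le2V(w_{i+1})$. Together with $y_{i+1}>y_i$, it follows that $q_{i+1}<q_i<0$. This is impossible if $i+1=a-1$. Otherwise $f_{i+1}<f_i<0$, so $i+1$ is bad as well. Repeating the argument gives a contradiction.

\medskip
\noindent\underline{Step 2: if $i<a$ and $\tau_0,\ldots,\tau_i\ge b$, then $w_{i+1}<w_i$.}
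Let $\eta=T(b)+\lambda a-C\ge0$. As long as $w_0,\ldots,w_{n-1}\ge T(b)$, the recursion gives $w_n=g(n)$, where
\begin{align*}
g(n)=w_0-n\lambda+\frac{\eta\,n}{a+1-n}.
\end{align*}
The function $g$ is convex on $[0,a]$. If $w_{i+1}\ge w_i$, then $g$ is non-decreasing on the integers from $i$ on, so $w_n=g(n)\ge T(b)>0$ for all $n$. By \eqref{eq:stop} we then have $\eta=0$. But then $g$ is strictly decreasing, a contradiction.

\medskip
\noindent\underline{Step 3: if $i<L$ and $\tau_i<b$, then $\tau_{i+1}\le\tau_i-1$.}
Suppose that $i$ is the first index for which this fails. Put $s=\tau_i+i$ and $\Gamma_l=\Gamma_l(s)$.

We have $T(\tau_i-1)<w_{i+1}$. Indeed, if $\tau_i\ge1$ this follows from $\tau_{i+1}>\tau_i-1$, and otherwise $T(\tau_i-1)=0<w_{i+1}$. By \eqref{eq:V} and \eqref{eq:equal}, it follows that $\Gamma_i>C$.

If $i\ge1$, then $\tau_{i-1}\ge b$ or $\tau_{i-1}\ge\tau_i+1$, by the choice of $i$. In both cases $V(w_{i-1})\ge V(T(\tau_i+1))$. By \eqref{eq:V} and \eqref{eq:equal}, it follows that $\Gamma_{i-1}\le C$.

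We now use \eqref{eq:Gamma}. If $w_0\le T(s)$, which includes the case $i=0$, then $\Gamma_l$ is increasing in $l$, because $\lambda>\lambda^*$. If $w_0>T(s)$, then $\Gamma_l$ is convex in $l$ and $\Gamma_i>\Gamma_{i-1}$. In both cases,
\begin{align*}
\Gamma_l>C\qquad\forall l\in[i:a].
\end{align*}
Suppose that $w_l\ge T((s-l)^+)$ for some $l\in[i:a-1]$, as is true for $l=i$. By \eqref{eq:rec} and \eqref{eq:V},
\begin{align*}
\frac{a-l}{l+1}(w_0-w_{l+1})=C-\lambda l-V(w_l)<\Gamma_l-\lambda l-V(w_l)\le\frac{a-l}{l+1}\big[w_0-T(s-l-1)\big].
\end{align*}
So $w_{l+1}>T(s-l-1)\ge T((s-l-1)^+)\ge0$. By induction, $w_l>0$ for all $l>i$, and $V(w_a)+\lambda a\ge\Gamma_a>C$. Since $w_0,\ldots,w_i>0$ as well, this contradicts \eqref{eq:stop}.

\medskip
\noindent\underline{Step 4: $J(m_A,m_B,R^*)\ge C$.}
Steps 2 and 3 give $w_0>w_1>\cdots>w_L>0$. If $L=a$, then $y_{a-1}=(w_0-w_a)/a>0$. By Step 1, the sequences then satisfy the hypotheses of Theorem~\ref{thm2}(ii). We apply it with $\lambda_A=\lambda$ and $\lambda_B=(b+1)/2$. The minimum over $j$ gives $V(w_i)$, so the claim follows from \eqref{eq:equal}.

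If $L<a$, then $y_L=w_0/(L+1)$. We redefine $w_i=0$ for $L<i\le a$, and $y_i=w_0/(i+1)$ for $L<i<a$. The hypotheses of Theorem~\ref{thm2}(ii) hold again. For $i\le L$, the minimum over $j$ in \eqref{eq:twoclass} is $C$ by \eqref{eq:equal}. For $i>L$, it equals
\begin{align*}
u(i)=\frac{a-i}{i+1}\,w_0+\lambda i.
\end{align*}
The function $u$ is convex, and $u(L)=C-V(w_L)\le C$. Moreover $u(L+1)\ge C$. If $L+1<a$, this is the condition $w_{L+2}\ge0$ in the original recursion, and if $L+1=a$ it is the last condition of admissibility. Hence $u(i)\ge C$ for all $i>L$, and the claim follows.

\medskip
\noindent\underline{Step 5: a staircase of cost $C$.}
Let $j_i=\min\{\lfloor\tau_i\rfloor,b\}$, so that $V_{j_i}(w_i)=V(w_i)$. Let $I$ be the last index in $[0:L]$ with $j_I=b$, and let $I=0$ if there is none. By the choice of $I$ and Step 3, $j_I>j_{I+1}>\cdots>j_L$. These integers therefore form a staircase $\Pi$. Lemma~\ref{lem:cost} and \eqref{eq:equal} give $J(\Pi)=C$.

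Steps 4 and 5 establish \eqref{eq:goal}, which completes the proof of Theorem~\ref{thm3}.

\section{Nearly Equal Cache Sizes (Proof of Theorem~\ref{thm4})}
\label{app:near}

The lower bound is \eqref{eq:general} with $K'=K$. Call a scheme \textit{tight} if it meets this inequality with equality. The schemes $\mathsf{MAN}(t-1)$ and $\mathsf{MAN}(t)$ are tight. For each split of the users, we now find a tight staircase with $m_A<m_B$.

Fix $a\in[1:K-1]$ and $b=K-a$. Let $\Pi_a$ be the staircase with
\begin{align*}
I=(t-b)^+,\qquad L=\min\{a,t-1\},\qquad j_I=t-I,\qquad j_i=t-i-1\ \text{ for } I<i\le L.
\end{align*}
Since $1\le t\le K-1$, we have $I\le L$ and $I<a$.

Take $\lambda=\lambda^*$ and $w_i=T(t-i)$. Then $J$ is the left side of \eqref{eq:general}. If $L<a$, then $L=t-1$ and $w_{L+1}=0$, so Lemma~\ref{lem:cost} applies. By \eqref{eq:Vj} and \eqref{eq:Gamma}, each bracket in that lemma equals
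\begin{align*}
\Gamma_i(t)=(K+1)t-T(t)=\frac{t(2K-t+1)}{2}.
\end{align*}
Hence $\Pi_a$ is tight.

Next, for any staircase, \eqref{eq:balance} and $I(b-j_I)=0$ give
\begin{align*}
ab\,(m_B^\Pi-m_A^\Pi)&=\sum_{i=I}^L\xi_i\big[(a-i)j_i-(b-j_i)i\big]\\
&=\sum_{i=I}^{L-1}\xi_i(a-i)(j_i-j_{i+1}-1)+\xi_L(a-L)j_L.
\end{align*}
All the terms are non-negative. For $\Pi_a$ with $L>I$, the term $i=I$ is positive. If $L=I$, then $L=t-1<a$ and $j_L=1$, so the last term is positive. Thus $\Delta_a=m_B^{\Pi_a}-m_A^{\Pi_a}>0$.

Given $m_1\le\cdots\le m_K$, use $\Pi_a$ on a fraction $\theta_a=(m_{a+1}-m_a)/\Delta_a$ of every file. The memory left over is then the same at all users. Write it as $(1-\sum_a\theta_a)\mu'$. As $\delta\to0$, we have $\theta_a\to0$ and $\mu'\to\mu$. So for small $\delta$, $\sum_a\theta_a<1$ and $\frac{t-1}K<\mu'<\frac tK$. We serve the rest of each file by memory sharing between $\mathsf{MAN}(t-1)$ and $\mathsf{MAN}(t)$. The result is a convex combination of tight schemes with exactly the given memories, and is therefore tight.

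\section{Limits of the Acyclic Bounds (Proof of Remark~\ref{re:gap})}
\label{app:gap}

It is enough to give one vector $(x_\Sc)$ satisfying \eqref{eq:constraints} for which the right side of \eqref{eq:acyclic} is small for every $\sigma$. Let $\varepsilon=1/24$. Spread the masses
\begin{align*}
\tfrac23-\varepsilon,\qquad\varepsilon,\qquad\tfrac13-\varepsilon,\qquad\varepsilon
\end{align*}
uniformly over the sets $\Sc$ with $(|\Sc\cap\A|,|\Sc\cap\B|)=(1,1),\ (1,0),\ (0,2),\ (0,3)$, respectively. This uses exactly $m_A=\frac2{3n}$ and $m_B=\frac4{3n}$.

Suppose that fractions $p$ of $\A$ and $q$ of $\B$ lie outside $\{\sigma_1,\ldots,\sigma_k\}$. The inner sum in \eqref{eq:acyclic} is then $G(p,q)+O(1/n)$, where
\begin{align*}
G(p,q)=\left(\tfrac23-\varepsilon\right)pq+\varepsilon p+\left(\tfrac13-\varepsilon\right)q^2+\varepsilon q^3.
\end{align*}
So the right side of \eqref{eq:acyclic} equals $n\int G\,(|dp|+|dq|)+O(1)$, uniformly in $\sigma$, where the integral is along a monotone path from $(1,1)$ to $(0,0)$. For the path that lists all of $\A$ first, the integral is $\frac79-\frac\varepsilon{12}$. By Green's theorem, any other path adds the integral, over the region between the two paths, of
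\begin{align*}
\frac{\partial G}{\partial p}-\frac{\partial G}{\partial q}=-\tfrac58\,p+\varepsilon(1+q-3q^2)\ \le\ -\tfrac58\,p+\tfrac{13}{288}.
\end{align*}
The positive part of the last expression integrates to $\frac45\left(\frac{13}{288}\right)^2$ over the unit square. Every path therefore has integral at most
\begin{align*}
\frac79-\frac1{288}+\frac45\Big(\frac{13}{288}\Big)^2<\frac79-\frac1{600},
\end{align*}
as claimed.

\end{appendices}

\end{document}
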